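\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Random orthonormal polynomials and sign changes]{Random orthonormal polynomials: sign changes and expected number of real roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_n=\sum_{j=0}^n\xi_jp_j$, where the $p_j$ are orthonormal polynomials on a finite union of intervals and the $\xi_j$ are independent, with mean zero, variance one and bounded $(2+\ep)$ moments. We give a short proof of the theorem of Do, Nguyen and Vu that the expected number of real roots of $F_n$ has the same asymptotics as for Gaussian coefficients. A deterministic lemma comparing roots with sign changes replaces their anti-concentration estimate and both of their local universality theorems.

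The comparison with the Gaussian case saves a power of $n$. We show that the power saving stated in the original asymptotic formula is false in general, and true for Jacobi polynomials. We also remove the assumption of identical distribution from the count on the whole line.
\end{abstract}

\maketitle

\section{Introduction}

Given real functions $p_0,p_1,\dots$ and independent real random variables $\xi_0,\xi_1,\dots$, form the sum
$$F_n(x)=\sum_{j=0}^n\xi_jp_j(x),$$
and write $N_n(S)$ for the number of its roots in a set $S$. A basic problem is to find the size of $\E N_n(S)$, and to decide whether it depends on the laws of the $\xi_j$. Throughout, a tilde marks the case of independent standard Gaussian coefficients $\tilde\xi_j$.

For the monomials $p_j(x)=x^j$, Kac \cite{Kac} found that $\E\tilde N_n(\R)\sim\frac2\pi\log n$. Erd\H{o}s--Offord \cite{EO} and Ibragimov--Maslova \cite{IM} reached other distributions by counting sign changes along a grid. Flasche \cite{Fl} later used that method for trigonometric polynomials.

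In this paper $p_j$ is the orthonormal polynomial of degree $j$ for a finite measure $d\mu=w\,dx$ supported on a finite union $\K$ of compact intervals. All intervals have positive length. We consider two conditions: for each compact interval $I$ in the interior of $\K$ there is $C_I>0$ such that
\begin{equation}\label{cond:w}
C_I^{-1}\le w\le C_I\quad\text{almost everywhere on }I,
\end{equation}
and
\begin{equation}\label{cond:p}
|p_j(x)|\le C_I\quad\text{for all }x\in I\text{ and }j\ge0.
\end{equation}
Roots are counted with multiplicity, although the proofs apply equally to distinct roots. The zero polynomial is assigned no roots, so that $N_n\le n$.

The Gaussian problem was solved by Das \cite{Das} for Legendre polynomials, by Das--Bhatt \cite{DB} for Jacobi polynomials, and in \cite[Theorem 2.2]{LPX} for general weights. The answer involves the equilibrium measure $\nu_\K$, the probability measure on $\K$ of least logarithmic energy.

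\begin{theorem}[Lubinsky--Pritsker--Xie, 2016]\label{t.lpx}
If \eqref{cond:w} holds, then for every compact interval $[a,b]$ in the interior of $\K$,
$$\E\tilde N_n([a,b])=\frac{\nu_\K([a,b])}{\sqrt3}\,n+o(n).$$
\end{theorem}

Do, Nguyen and Vu \cite{DNV} extended this to independent coefficients satisfying
\begin{equation}\label{cond:xi}
\E\xi_j=0,\qquad \E\xi_j^2=1,\qquad \sup_j\E|\xi_j|^{2+\ep}<\infty
\end{equation}
for some $\ep>0$. Decreasing $\ep$ if necessary, we take $\ep\le1$. Our purpose is to give a short proof of their main theorem, in the following form.

\begin{theorem}\label{t.main}
Assume \eqref{cond:w}, \eqref{cond:p} and \eqref{cond:xi}. For every compact interval $[a,b]$ in the interior of $\K$,
\begin{equation}\label{eq:compare}
\E N_n([a,b])=\E\tilde N_n([a,b])+O(n^{1-\ep/32}\log n),
\end{equation}
and consequently
\begin{equation}\label{eq:main}
\E N_n([a,b])=\frac{\nu_\K([a,b])}{\sqrt3}\,n+o(n).
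\end{equation}
\end{theorem}

The count on the whole line is proved in \cite[Theorem 1.5]{DNV} for identically distributed coefficients. As predicted in \cite[Remark 1.6]{DNV}, that restriction is unnecessary.

\begin{theorem}\label{t.real}
Assume \eqref{cond:w}, \eqref{cond:p} and \eqref{cond:xi}. Then $\E N_n(\R)=n/\sqrt3+o(n)$.
\end{theorem}

\begin{remark}
In the statement of \cite[Theorem 1.4]{DNV}, the error in \eqref{eq:main} appears as $o(n^{1-c})$ for some $c>0$. We do not prove that version, because it is false. The proof in \cite[Section 9]{DNV} obtains a power saving only in the comparison \eqref{eq:compare}, and it concludes with \eqref{eq:main} as written here. The next theorem shows that $o(n)$ is the best error term that the hypotheses allow.
\end{remark}

\begin{theorem}\label{t.slow}
For every positive sequence $\eta_n\to0$ there is a measure $d\mu=w\,dx$ on $\K=[-2,2]$ which satisfies \eqref{cond:w} and \eqref{cond:p}, and for which
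$$\E\tilde N_n([-1,1])\ge\frac{\nu_\K([-1,1])}{\sqrt3}\,n+\eta_nn\quad\text{for infinitely many }n.$$
\end{theorem}

Take $\eta_n=1/\log(n+2)$. By \eqref{eq:compare}, the error $o(n^{1-c})$ then fails for every choice of coefficients satisfying \eqref{cond:xi}. For the classical weights, on the other hand, our method does give a power saving.

\begin{corollary}\label{c.jacobi}
Let $w(x)=(1-x)^\beta(1+x)^\gamma$ on $(-1,1)$, where $\beta,\gamma>-1$, and assume \eqref{cond:xi}. For $-1<a<b<1$,
$$\E N_n([a,b])=\frac n{\sqrt3}\int_a^b\frac{dx}{\pi\sqrt{1-x^2}}+O(n^{1-\ep/32}\log n).$$
\end{corollary}

\section{Sign changes of random orthogonal polynomials}

Theorem \ref{t.main} comes from a formula for $\E N_n$ whose main term does not involve the laws of the $\xi_j$.

\begin{theorem}\label{t.sign}
Assume \eqref{cond:w}, \eqref{cond:p} and \eqref{cond:xi}. Let $I$ be a compact interval in the interior of $\K$, and let $x_0<\dots<x_m$ divide $I$ into $m=\lceil n^{1+3\ep/32}\rceil$ equal parts. Then
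$$\E N_n(I)=\sum_{i=1}^m\P\big(\tilde F_n(x_{i-1})\tilde F_n(x_i)<0\big)+O(n^{1-\ep/32}\log n).$$
\end{theorem}

For Theorem \ref{t.real} we must also discard the roots outside $\K$ or near its endpoints. Let $\nu_n$ be the measure giving mass $1/n$ to each complex root of $F_n$.

\begin{theorem}\label{t.equi}
Assume \eqref{cond:w} and \eqref{cond:xi}. Then almost surely $\nu_n\to\nu_\K$ weakly.
\end{theorem}

For identically distributed coefficients this is contained in a theorem of Dauvergne \cite{Dau}, on which \cite{DNV} relies. Theorem \ref{t.equi} plays no part in the proof of Theorem \ref{t.main}.

\section{Proof ideas and innovations}

A short interval is unlikely to contain many roots, but it may contain as many as $n$. The usual remedy is an anti-concentration estimate strong enough to offset this factor. In \cite{DNV}, which follows Tao--Vu \cite{TV} and Nguyen--Vu \cite{NV}, a bound $O(n^{-A})$ for every $A$ is derived from the inequalities of Hal\'asz and Remez. It leads in turn to integrability of $\log|F_n|$, universality of the complex roots, repulsion, and universality of the real roots. For Kac polynomials, Michelen and Yakir \cite{MY} recently found a much simpler proof of local universality. They offset the factor $n$ with Esseen's small ball inequality at several points, which requires a nondegenerate covariance matrix. Angst, Pautrel and Poly \cite{APP} also use a multidimensional small ball estimate in their work on periodic signals.

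We need no estimate of this strength. We cut $I$ into cells, and call a cell bad if its endpoints cannot be trusted to reveal its roots. We do not try to bound the number of roots in one bad cell. Instead we treat a \emph{maximal run} of bad cells all at once. A run ends at a good cell, where $|F_n|$ is not small, and so the maximum principle shows that a run of $k$ cells contains $O(k\log n)$ roots. It is therefore enough for a cell to be bad with probability a small negative power of $n$. Markov's inequality and the Lindeberg replacement give this, and the same replacement handles the sign changes. The argument uses the whole interval, and it does not recover the results of \cite[Section 2]{DNV} at scale $1/n$.

Counting sign changes, with Rolle's theorem to exclude pairs of roots, is the method of \cite{EO,IM,Fl}. A deterministic bound for the roots in a few unstable intervals occurs in the work of Nguyen--Zeitouni \cite{NZ} on concentration, which builds on Nazarov--Sodin \cite{NS}; see also \cite{ANW}. That bound is the closest precedent we know for Lemma \ref{l.runs}. Our contribution is the short proof by runs, and the observation that it makes strong anti-concentration unnecessary. As in \cite{DNV}, Theorem \ref{t.lpx} is quoted to evaluate the Gaussian expectation. It is not used in the proof of \eqref{eq:compare}.

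\textbf{Organization.} Section \ref{s.tech} proves three classical estimates, and Section \ref{s.sign} deduces Theorem \ref{t.sign}. These two sections contain all the work for Theorem \ref{t.main}. Theorem \ref{t.equi} is proved in Section \ref{s.equi}. Theorems \ref{t.main} and \ref{t.real} and Corollary \ref{c.jacobi} follow in Section \ref{s.main}, and Theorem \ref{t.slow} in Section \ref{s.slow}.

\textbf{Notations.} We assume $n\ge2$. Both $X\ll Y$ and $X=O(Y)$ mean $|X|\le CY$. The constant may depend on $\mu$, on the fixed intervals and test functions, and on the constants in \eqref{cond:xi}.

\section{Several technical estimates}\label{s.tech}

Fix a compact interval $J$ in the interior of $\K$ that contains $I$ in its interior. The following estimates are standard, and versions of all three are used in \cite{DNV}.

\subsection{Upper bound for polynomials near $I$}

\begin{lemma}\label{l.growth}
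There is $C=C(I,J)$ such that every polynomial $P$ of degree at most $n$ satisfies
$$|P(z)|\le e^{Cn|z-x|}\max_J|P|\qquad(x\in I,\ z\in\C).$$
\end{lemma}

\begin{proof}
Rescale so that $J=[-1,1]$. Bernstein's inequality \cite[p.~101]{DL} states that $|P|\le e^{nv}\max_J|P|$ on the solid ellipse with foci $\pm1$ and semi-axes $\cosh v$, $\sinh v$. This ellipse is convex and contains the points $\pm1$ and the disk of radius $v$ about $0$. Hence it contains the disk of radius $(1-|x|)v$ about $x$. Take $v=|z-x|/(1-|x|)$.
\end{proof}

By \eqref{cond:p} on $J$ and Cauchy's estimate on a circle of radius $1/n$, it follows that
\begin{equation}\label{eq:second}
|p_j''(x)|\ll n^2\qquad(x\in I,\ j\le n).
\end{equation}

\subsection{Lower bound for the variance}

\begin{lemma}\label{l.var}
Uniformly for $x\in I$, we have $\sum_{j=0}^np_j(x)^2\gg n$.
\end{lemma}

\begin{proof}
Let $k\in\{n,n+1\}$ be odd, so that the Chebyshev polynomial $T_k$ satisfies $|T_k(\sin\theta)|=|\sin k\theta|$. Put $P(t)=T_k(s)/s$, where $s=(t-x)/\operatorname{diam}\K$. This is a polynomial of degree at most $n$, with $|P(x)|=k$ and $|P(t)|\le\min(k,1/|s|)$ on $\K$. As $w$ is bounded on $J$ and $P\ll1$ on $\K\setminus J$, we get $\int P^2d\mu\ll n$. Expanding $P$ in the $p_j$ and applying Cauchy--Schwarz gives
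$$n^2\le P(x)^2\le\sum_{j=0}^np_j(x)^2\int P^2d\mu\ll n\sum_{j=0}^np_j(x)^2.\qedhere$$
\end{proof}

\subsection{Lindeberg replacement}

\begin{lemma}\label{l.lind}
Let $\Phi:\R^2\to\R$ be smooth, with bounded derivatives of orders $0$ to $3$. For all $v_0,\dots,v_n\in\R^2$,
$$\E\Phi\Big(\sum_j\xi_jv_j\Big)-\E\Phi\Big(\sum_j\tilde\xi_jv_j\Big)\ll\sum_j|v_j|^{2+\ep}.$$
\end{lemma}

\begin{proof}
Take the two sequences independent, and replace $\xi_j$ by $\tilde\xi_j$ one index at a time. Step $j$ changes the expectation by $\E\Phi(W+\tilde\xi_jv_j)-\E\Phi(W+\xi_jv_j)$, where $W$ is independent of $\xi_j$ and $\tilde\xi_j$. Expand $\Phi(W+v)$ to second order in $v$. The polynomial terms have equal expectations, and the remainder is $\ll\min(|v|^2,|v|^3)\le|v|^{2+\ep}$. By \eqref{cond:xi} the change is $O(|v_j|^{2+\ep})$.
\end{proof}

\section{Proof of the sign change formula, Theorem \ref{t.sign}}\label{s.sign}

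There are three steps. We compare roots with sign changes for an arbitrary polynomial, show that the error is small on average for $F_n$, and pass to Gaussian coefficients.

\subsection{Step 1: Reduction to sign changes}

Fix a smooth function $\sigma:\R\to[-1,1]$ with $\sigma(u)=\operatorname{sgn}u$ for $|u|\ge1$, and let
$$\Psi(u,v)=\tfrac12\big(1-\sigma(u)\sigma(v)\big).$$
Thus $0\le\Psi\le1$, and $\Psi(u,v)=\mathbf 1_{uv<0}$ when $|u|,|v|\ge1$.

The \emph{cells} are the intervals $[x_{i-1},x_i]$. There are $m\ge n$ of them, each of length $h=|I|/m$. Given a real polynomial $f$, call a cell $[x,y]$ \emph{good} if
\begin{equation}\label{eq:good}
\min(|f(x)|,|f(y)|)>1,\qquad h\int_x^y|f''|\le1,\qquad \max_J|f|\le n,
\end{equation}
and \emph{bad} otherwise. The last condition is the same for all cells.

\begin{lemma}\label{l.runs}
Suppose that a real polynomial $f$ of degree at most $n$ has $N$ roots in $I$ and $B$ bad cells. Then
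$$N=\sum_{i=1}^m\Psi\big(f(x_{i-1}),f(x_i)\big)+O(B\log n),$$
with a constant depending only on $I$ and $J$.
\end{lemma}

\begin{proof}
Let $[x,y]$ be a good cell. If it contained two roots, or a multiple root, then $f'$ would vanish somewhere in it. We would then have $|f'|\le\int_x^y|f''|\le1/h$ on the cell, and so $|f(x)|\le1$, contrary to \eqref{eq:good}. Hence the cell contains either no root or one simple root, and the number of its roots is exactly $\Psi(f(x),f(y))$.

The bad cells contribute at most $B$ to the sum, so it remains to show that they contain $O(B\log n)$ roots. If every cell is bad, this follows from $N\le n\le m=B$. Otherwise $\max_J|f|\le n$, and each maximal run $R$ of consecutive bad cells shares an endpoint $x$ with a good cell. In particular $|f(x)|>1$.

Let $\ell$ be the length of $R$, let $\zeta_1,\dots,\zeta_k$ be the roots in $R$, and put $Q(z)=\prod_i(z-\zeta_i)$. Then $|Q(x)|\le\ell^k$, while $|Q(z)|\ge(3\ell)^k$ on the circle $|z-x|=4\ell$. The maximum principle for $f/Q$ and Lemma \ref{l.growth} give
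$$1<|f(x)|\le3^{-k}\max_{|z-x|=4\ell}|f(z)|\le3^{-k}ne^{4Cn\ell}.$$
Therefore $k\le\log n+4Cn\ell$. There are at most $B$ runs, and their total length is $Bh\le B|I|/n$. Summing over the runs gives at most $B(\log n+4C|I|)$ roots.
\end{proof}

\subsection{Step 2: Bad cells are rare}

Set
$$\delta=n^{-\ep/8},\qquad f=\frac{F_n}{\delta\sqrt n},\qquad\tilde f=\frac{\tilde F_n}{\delta\sqrt n}.$$
The choice of $m$ gives $nh\ll\delta^{3/4}$ and $m\delta\ll n^{1-\ep/32}$. For $x,y\in I$, apply Lemma \ref{l.lind} with $v_j=(p_j(x),p_j(y))/(\delta\sqrt n)$. By \eqref{cond:p},
\begin{equation}\label{eq:swap}
\E\Phi\big(f(x),f(y)\big)-\E\Phi\big(\tilde f(x),\tilde f(y)\big)\ll n(\delta\sqrt n)^{-2-\ep}\le\delta^{-3}n^{-\ep/2}=\delta.
\end{equation}

We claim that each condition in \eqref{eq:good} fails with probability $O(\delta)$. For the first, use \eqref{eq:swap} with a smooth function of the first variable lying between $\mathbf 1_{[-1,1]}$ and $\mathbf 1_{[-2,2]}$. The Gaussian variable $\tilde f(x)$ has variance $\gg\delta^{-2}$ by Lemma \ref{l.var}, so
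\begin{equation}\label{eq:small}
\P(|f(x)|\le1)\le\P(|\tilde f(x)|\le2)+O(\delta)\ll\delta\qquad(x\in I).
\end{equation}
For the second, \eqref{eq:second} gives $\E f''(t)^2\ll n^4\delta^{-2}$ on $I$. By Markov's inequality and Cauchy--Schwarz, every cell $[x,y]$ satisfies
$$\P\Big(h\int_x^y|f''|>1\Big)\le h^3\int_x^y\E f''(t)^2\,dt\ll(nh)^4\delta^{-2}\ll\delta.$$
For the third, \eqref{cond:p} on $J$ and $\E|\xi_j|\le1$ give $\E\max_J|f|\ll\sqrt n/\delta$, whence
$$\P\big(\max_J|f|>n\big)\ll\frac1{\delta\sqrt n}\le\delta.$$
This proves the claim, and so $\E B\ll m\delta$.

\subsection{Step 3: Passage to Gaussian coefficients}

By \eqref{eq:swap}, and then \eqref{eq:small} for $\tilde f$,
$$\E\Psi\big(f(x),f(y)\big)=\E\Psi\big(\tilde f(x),\tilde f(y)\big)+O(\delta)=\P\big(\tilde F_n(x)\tilde F_n(y)<0\big)+O(\delta).$$
Taking expectations in Lemma \ref{l.runs}, we obtain
$$\E N_n(I)=\sum_{i=1}^m\P\big(\tilde F_n(x_{i-1})\tilde F_n(x_i)<0\big)+O(m\delta\log n).$$
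Since $m\delta\ll n^{1-\ep/32}$, Theorem \ref{t.sign} follows. \qed

\section{Proof of Theorem \ref{t.equi}}\label{s.equi}

The argument is of the classical Jentzsch--Szeg\H{o} type; see \cite{BD,PR} for its use with random coefficients. Let $g$ be the Green function of $\C\setminus\K$ with pole at infinity, extended by $0$ on $\K$. It is continuous, and $\Delta g=2\pi\nu_\K$. Fix a circle $\Gamma$ with $\K$ in its interior. We use two standard facts.

\begin{itemize}
\item[(a)] Since $w>0$ almost everywhere on $\K$, the measure $\mu$ is regular. Thus $\max_\K|p_n|=e^{o(n)}$, and $\frac1n\log|p_n|\to g$ uniformly on $\Gamma$. See \cite[Sections 3.1, 3.2 and 4.1]{ST}.
\item[(b)] Let $u_n$ be subharmonic on $\C$ and locally uniformly bounded above, with $\liminf\max_\Gamma(u_n-g)\ge0$. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$ with $\max_\Gamma(u-g)\ge0$. This is the compactness theorem together with Hartogs' lemma \cite[Theorem 4.1.9]{Ho}.
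\end{itemize}

The variables $\xi_j^2$ are independent with bounded $(1+\ep/2)$ moments. By the strong law of large numbers, $\sum_{j\le n}\xi_j^2=n+o(n)$ almost surely. Fix such an outcome and put $u_n=\frac1n\log|F_n|$. By (a), $\max_\K|F_n|\le e^{o(n)}$. The Bernstein--Walsh inequality $|F_n|\le e^{ng}\max_\K|F_n|$ then gives
\begin{equation}\label{eq:upper}
u_n\le g+o(1)\quad\text{uniformly on }\C.
\end{equation}

For large $n$, let $d\le n$ be the last index with $|\xi_d|\ge1/2$. The sum $\sum_{d<j\le n}\xi_j^2$ equals $n-d+o(n)$ and is at most $(n-d)/4$, so $d=n-o(n)$. Cauchy's formula gives
$$\xi_d=\int F_np_d\,d\mu=\frac1{2\pi i}\int_\Gamma F_n(z)\int\frac{p_d(t)}{z-t}\,d\mu(t)\,dz=\frac1{2\pi i}\int_\Gamma\frac{F_n(z)}{p_d(z)}\int\frac{p_d(t)^2}{z-t}\,d\mu(t)\,dz.$$
The last equality holds because $(p_d(z)-p_d(t))/(z-t)$ has degree less than $d$ in $t$, and so is orthogonal to $p_d$. It follows that $\max_\Gamma|F_n/p_d|\gg1$. By (a), $\liminf\max_\Gamma(u_n-g)\ge0$.

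Apply (b) to any subsequence of $(u_n)$. The limit satisfies $u\le g$ by \eqref{eq:upper}. Thus $u-g$, which is subharmonic on the connected set $\C\setminus\K$, attains its maximum $0$ there, and so vanishes there. Hence $u_n\to g$ in $L^1_{\rm loc}$. Taking Laplacians gives $\nu_n\to\nu_\K$ as distributions. Since $\nu_n(\C)\le1=\nu_\K(\C)$, the convergence is weak. \qed

\section{Proof of Theorems \ref{t.main} and \ref{t.real} and Corollary \ref{c.jacobi}}\label{s.main}

\begin{proof}[Proof of Theorem \ref{t.main}]
Apply Theorem \ref{t.sign} to $(\xi_j)$ and to $(\tilde\xi_j)$, and subtract. This gives \eqref{eq:compare}, and Theorem \ref{t.lpx} then gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.real}]
Let $L$ be obtained from $\K$ by shortening each component slightly at both ends. The measure $\nu_\K$ has no atoms and $N_n/n\le1$. Theorem \ref{t.equi} and Fatou's lemma therefore give
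$$\limsup_{n\to\infty}\frac1n\E N_n(\R\setminus L)\le\nu_\K(\K\setminus L).$$
By Theorem \ref{t.main}, $\frac1n\E N_n(L)\to\nu_\K(L)/\sqrt3$. Now let $L$ increase to the interior of $\K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.jacobi}]
Darboux's formula \cite[Theorem 8.21.8 and (4.3.3)]{Sz} states that
$$p_j(\cos\theta)=A(\theta)\cos(j\theta+\phi(\theta))+O\big(1/(j+1)\big)$$
uniformly on compact subsets of $(0,\pi)$, where $A$ is positive and continuous and $\phi$ is affine. In particular \eqref{cond:p} holds, and Theorem \ref{t.sign} applies.

Let $\cos\theta$ and $\cos\theta'$ be the endpoints of a cell, and put $s=n|\theta-\theta'|\ll n/m$. The sum $\theta+\theta'$ stays away from $0$ and $2\pi$, so the product formula for cosines gives
$$\sum_{j=0}^np_j(\cos\theta)p_j(\cos\theta')=\frac n2A(\theta)A(\theta')\frac{\sin s}s+O(\log n).$$
The same holds for $\theta=\theta'$, with $1$ in place of $(\sin s)/s$. The values of $\tilde F_n$ at the two endpoints thus have correlation
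$$\rho=\frac{\sin s}s+O\Big(\frac{\log n}n\Big)=\cos\frac s{\sqrt3}+O\Big(s^4+\frac{\log n}n\Big).$$
Two centered jointly Gaussian variables with correlation $\rho$ have opposite signs with probability $\frac1\pi\arccos\rho$. Since $\arccos$ is H\"older continuous of order $1/2$, this probability is
$$\frac s{\pi\sqrt3}+O\Big(\frac{n^2}{m^2}+\sqrt{\frac{\log n}n}\Big).$$
Over the $m$ cells, the values of $s$ add up to $n(\arccos a-\arccos b)$ and the errors add up to $O(n^{1-\ep/32})$.
\end{proof}

\section{Proof of Theorem \ref{t.slow}}\label{s.slow}

We construct $\mu$ so that, for infinitely many $n$, the polynomials $p_0,\dots,p_n$ are also orthonormal for a measure on a shorter interval. Given numbers $0<a_1\le a_2\le\cdots$ with a finite limit $r$, define
\begin{equation}\label{eq:rec}
p_0=1,\qquad a_1p_1=x,\qquad xp_j=a_{j+1}p_{j+1}+a_jp_{j-1}\quad(j\ge1).
\end{equation}

\begin{lemma}\label{l.monotone}
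These polynomials are orthonormal for a measure $d\mu=w\,dx$ on $\K=[-2r,2r]$ that satisfies \eqref{cond:w} and \eqref{cond:p}.
\end{lemma}

\begin{proof}
By Favard's theorem they are orthonormal for a probability measure $\mu$. Its support lies in $[-2r,2r]$, because the Jacobi matrix has norm at most $2r$. A theorem of M\'at\'e and Nevai \cite{MN} (see also \cite[Section 1]{Lu}) states that if $a_j\to r>0$ and $\sum|a_{j+1}-a_j|<\infty$, then $\mu$ is absolutely continuous on $(-2r,2r)$, with a positive continuous density. Induction in \eqref{eq:rec} gives $p_{j+1}(2r)\ge p_j(2r)\ge1$, so $|p_j(\pm2r)|\ge1$ by parity. An atom at $x$ would force $\sum p_j(x)^2<\infty$, by Bessel's inequality. Hence there is no atom at $\pm2r$. Thus $d\mu=w\,dx$ and \eqref{cond:w} holds.

For \eqref{cond:p} we use a quadratic form of the kind studied in \cite{DN},
$$S_j=a_j^2p_j^2-xa_jp_jp_{j-1}+a_j^2p_{j-1}^2\ge(a_j^2-x^2/4)\,p_j^2.$$
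The recurrence gives $S_{j+1}=S_j+(a_{j+1}^2-a_j^2)p_j^2$. On a compact subinterval of $(-2r,2r)$ we therefore have, for all large $j$,
$$p_j^2\le CS_j\qquad\text{and}\qquad S_{j+1}\le\big(1+C(a_{j+1}^2-a_j^2)\big)S_j.$$
The product of these factors converges, so $S_j$ and $p_j$ are uniformly bounded there.
\end{proof}

Let $\lambda(r)=\frac2\pi\arcsin\frac1{2r}$ be the mass that the equilibrium measure of $[-2r,2r]$ gives to $[-1,1]$. Fix $\frac12<r_1<r_2<\cdots$ with $r_k\to1$, and note that $\lambda(r_k)>\lambda(1)$. We choose $0=n_0<n_1<\cdots$ inductively, and set $a_j=r_k$ for $n_{k-1}<j\le n_k$.

Suppose that $n_0,\dots,n_{k-1}$ have been chosen, and temporarily put $a_j=r_k$ for all $j>n_{k-1}$. For this sequence, Lemma \ref{l.monotone} and Theorem \ref{t.lpx} give $\frac1n\E\tilde N_n([-1,1])\to\lambda(r_k)/\sqrt3$. Since $\eta_n\to0$, we can choose $n_k>n_{k-1}$ with
$$\frac1{n_k}\E\tilde N_{n_k}([-1,1])\ge\frac{\lambda(1)}{\sqrt3}+\eta_{n_k}.$$
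The left side depends only on $a_1,\dots,a_{n_k}$, so later choices do not affect it. The final sequence is nondecreasing with limit $1$. By Lemma \ref{l.monotone}, its measure satisfies \eqref{cond:w} and \eqref{cond:p} on $[-2,2]$. \qed

\end{document}
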